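\documentclass[envcountsame,envcountsect,11pt]{llncs}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\PT}{\mathrm{P}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\PS}{\mathrm{PSPACE}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\Hop}{\mathsf{H}}
\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\Si}{\mathbin{\mathsf{S}}}
\newcommand{\LT}{\mathrm{T}}
\newcommand{\Sfour}{\mathrm{S4}}
\newcommand{\Sfive}{\mathrm{S5}}
\newcommand{\TSAT}{\mathrm{TSAT}}
\newcommand{\FSAT}{\mathrm{FSAT}}
\newcommand{\CSAT}{\mathrm{CSAT}}
\newcommand{\cL}{\mathsf{L}}
\newcommand{\GF}{\mathrm{GF}(2)}
\newcommand{\Init}{\mathit{Init}}
\newcommand{\Step}{\mathit{Step}}
\newcommand{\Goal}{\mathit{Goal}}
\newcommand{\lab}[1]{\langle #1\rangle}
\newcommand{\iv}[1]{\llbracket #1\rrbracket}

\title{The Complexity of Satisfiability for Affine Fragments of Temporal and Modal Logic}
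\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The complexity of satisfiability was determined for the standard modal logics by Ladner in 1977, and for linear temporal logic (LTL) by Sistla and Clarke in 1985. Between 2006 and 2010 these results were refined along Post's lattice. For LTL and for the modal logics T, S4 and S5, one case was left open: exclusive-or as the only connective, with or without the constant $1$. We settle this case completely. For LTL we obtain a trichotomy. Satisfiability is $\PS$-complete if until or since is present, otherwise $\NP$-complete if eventually or always is present, and otherwise in $\PT$. For T, for S4, and for S5 with at least two modalities it is $\PS$-complete, although a polynomial-time algorithm had been conjectured. For S5 with one modality it is in $\PT$ for formulae and $\NP$-complete for circuits.
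\medskip

\keywordname\ computational complexity, temporal logic, modal logic, exclusive-or, Post's lattice
\end{abstract}

\section{Introduction}

Temporal and modal logics are standard languages for describing the behaviour of programs and the knowledge of agents. Their satisfiability problems are typically $\PS$-complete \cite{Lad77,SC85,HM92}. Two ingredients contribute to this: the operators that move between the states of a model, and the Boolean connectives that combine the information found there. One can separate their contributions by allowing only connectives from a fixed set $B$. Lewis did so for propositional logic \cite{Lew79}, using Post's description of all closed classes of Boolean functions \cite{Pos41}.

Two papers carried out this programme for the logics that concern us.
\begin{enumerate}
\item Bauland, Schneider, Schnoor, Schnoor and Vollmer \cite{BSSSV09} classified satisfiability in linear temporal logic (LTL), for every set of temporal operators.
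\item Hemaspaandra, Schnoor and Schnoor \cite{HSS10}, extending \cite{BHSS06}, classified satisfiability in the modal logics K, KD, T, S4 and S5, for formulae and circuits with any number of modalities.
\end{enumerate}
For LTL, T, S4 and S5 the classifications have the same gap. They do not cover the \emph{affine} fragments, whose connectives amount to exclusive-or, possibly with the constant $1$.

The affine fragments of K and KD are tractable, and it was conjectured in \cite{HSS10} that those of T, S4 and S5 are tractable too. The closest result to ours is due to Krebs and Meier \cite{KM25}, who refuted this conjecture for multi-modal S5 by proving $\NP$-hardness. We know of no earlier hardness result for T, S4 or LTL. A survey from 2026 lists the complexity of affine LTL as unknown \cite{BCGM26}.

In this paper we determine the complexity of all these problems; see Table~\ref{tab:results}. Exclusive-or without any constant already gives $\PS$-hardness in the presence of until, since, or a single modal operator of T or S4. For multi-modal S5 we raise the known lower bound from $\NP$ to $\PS$, which is optimal. In two places the restriction does lower the complexity: from $\PS$ to $\NP$ for LTL with next and eventually, and from $\NP$ to $\PT$ for S5-formulae with one modality.

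\begin{table}[tb]
\centering
\begin{tabular}{l|@{\quad}l|@{\quad}l}
Logic & Affine connectives & All connectives\\ \hline
LTL with $\U$ or $\Si$ & $\PS$-complete & $\PS$-complete\\
LTL with $\F$ and/or $\G$, and $\X$ & $\NP$-complete & $\PS$-complete\\
LTL with $\F$ and/or $\G$ only & $\NP$-complete & $\NP$-complete\\
LTL with $\X$ only & in $\PT$ \cite{BSSSV09} & $\NP$-complete\\ \hline
T, S4 & $\PS$-complete & $\PS$-complete\\
S5, at least two modalities & $\PS$-complete & $\PS$-complete\\
S5, one modality, circuits & $\NP$-complete & $\NP$-complete\\
S5, one modality, formulae & in $\PT$ & $\NP$-complete
\end{tabular}
\medskip
\caption{\label{tab:results}The complexity of satisfiability. The last column is known \cite{Lad77,SC85,HM92,BSSSV09,HSS10}.}
\end{table}

Our approach has a parallel in the classification of default logic by Beyersdorff, Meier, Thomas and Vollmer \cite{BMTV12}. There the non-Boolean part of the logic supplies what the connectives lack. In particular, their $\PT$-hardness proof for affine connectives lets default rules compute $a\lor b$, and recovers conjunction as $a\oplus b\oplus(a\lor b)$. In our proofs, temporal and modal operators play a similar part. As in \cite{BMTV12}, we keep formulae small by using trees of logarithmic depth, and we adapt Lewis's device of replacing the constant $1$ by a variable. The new difficulty is that our substitutes for conjunction are correct only for some arguments, and a single formula offers no way to impose side conditions. For LTL we use substitutes that can err in one direction only. For modal logic we construct arguments on which they never err.

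Section~\ref{sec:prelim} fixes notation, Section~\ref{sec:clones} recalls Boolean clones, and Section~\ref{sec:logics} defines the logics and their decision problems. The classifications are stated and proved in Section~\ref{sec:main}. Section~\ref{sec:conclusion} discusses them.

\section{Preliminaries}\label{sec:prelim}

All reductions are polynomial-time many-one reductions; see \cite{Pap94} for background. We reduce from 3SAT, from the $\PS$-complete truth problem for quantified CNF formulae, and from \emph{succinct reachability}. An instance of the last problem consists of CNF formulae $\Init(\bar x)$, $\Step(\bar x,\bar x')$ and $\Goal(\bar x)$. It asks for assignments $\sigma_0,\dots,\sigma_m$, $m\ge1$, such that $\Init(\sigma_0)$, $\Goal(\sigma_m)$ and $\Step(\sigma_k,\sigma_{k+1})$ hold for all $k<m$. This problem is $\PS$-hard, because the successor relation on the configurations of a polynomially space-bounded machine is a conjunction of constraints of constant size. All CNF formulae and clauses are assumed to be nonempty.

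We identify the truth values with $\GF$, and write $+$ and $\sum$ for exclusive-or inside formulae. The truth value of a statement $A$ is $\iv{A}$. Two formulae are \emph{disjoint} if they never hold at the same point; their sum is then their disjunction.

Let $a\sqcap b$ abbreviate a fixed formula with occurrences of $a$ and $b$. The \emph{$\sqcap$-tree} over $m$ formulae combines them by $\sqcap$ along a binary tree of depth $\lceil\log m\rceil$. Its size is polynomial in the total size of these formulae, even if $\sqcap$ repeats its arguments.

\section{Boolean Clones and Affine Connectives}\label{sec:clones}

A \emph{clone} is a set of Boolean functions that includes the projections and is closed under composition. The clone generated by a finite set $B$ is denoted by $[B]$. Post \cite{Pos41} determined all clones. We need only
\[
\cL=[\{\oplus,1\}]\qquad\text{and}\qquad \cL_0=[\{\oplus\}].
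\]
The clone $\cL$ consists of the functions $x_{i_1}+\dots+x_{i_r}+c$ with $c\in\GF$, and $\cL_0$ consists of those with $c=0$. We call $B$ \emph{affine} if $[B]\in\{\cL_0,\cL\}$. These are exactly the sets that \cite{BSSSV09} and \cite{HSS10} leave unclassified for LTL, T, S4 and S5.

\section{Temporal and Modal Logic}\label{sec:logics}

A \emph{structure} for LTL assigns truth values to the variables at each position $i\in\mathbb N$. The formula $\X a$ holds at $i$ if $a$ holds at $i+1$. The formulae $\F a$ and $\G a$ hold at $i$ if $a$ holds at some, respectively every, $j\ge i$. The formula $a\U b$ holds at $i$ if $b$ holds at some $j\ge i$ and $a$ holds at all $j'$ with $i\le j'<j$. Symmetrically, $a\Si b$ holds at $i$ if $b$ holds at some $j\le i$ and $a$ holds at all $j'$ with $j<j'\le i$.

A \emph{model} for modal logic with $k$ modalities consists of a set of worlds, relations $R_1,\dots,R_k$ on it, and a valuation. The formulae $\Diamond_ia$ and $\Box_ia$ hold at a world if $a$ holds at some, respectively every, $R_i$-successor. We omit the index if $k=1$, and we say that a world \emph{sees} its successors. The relations are reflexive in T, reflexive and transitive in S4, and equivalence relations in S5. A \emph{cluster} of an S4-model is a maximal set of worlds that all see each other. Every S4-satisfiable formula has a finite S4-model \cite{BRV01}. A \emph{circuit} is a formula written as a directed acyclic graph, so that subformulae can be shared.

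The decision problems are the following.
\begin{enumerate}
\item The \emph{Temporal Satisfiability Problem} $\TSAT(O,B)$, for $O\subseteq\{\X,\F,\G,\mathsf U,\mathsf S\}$.\\
\emph{Input:} a formula with operators from $O$ and connectives from $B$.\\
\emph{Question:} Does it hold at some position of some structure?
\item The \emph{Modal Satisfiability Problem} $\FSAT^k_\Lambda(O,B)$, for $\Lambda\in\{\LT,\Sfour,\Sfive\}$ and $\emptyset\ne O\subseteq\{\Box,\Diamond\}$.\\
\emph{Input:} a formula with $k$ modalities, operators from $O$ and connectives from $B$.\\
\emph{Question:} Does it hold at some world of some $\Lambda$-model?
\end{enumerate}
The second problem is denoted by $\CSAT^k_\Lambda(O,B)$ when the input is a circuit. We use the following general upper bounds.

\begin{theorem}[\cite{BSSSV09,HSS10}]\label{thm:known}
For every finite $B$, all the problems $\TSAT(O,B)$ and $\CSAT^k_\Lambda(O,B)$ are in $\PS$, and $\CSAT^1_{\Sfive}(O,B)$ is in $\NP$.
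\end{theorem}

\section{The Complexity of Affine Satisfiability}\label{sec:main}

We first show that it suffices to prove lower bounds for $\{\oplus\}$ and upper bounds for $\{\oplus,1\}$.

\begin{lemma}\label{lem:base}
Let $B$ be affine, and let $\Pi(B)$ be one of the problems of Section~\ref{sec:logics}. Then $\Pi(\{\oplus\})$ reduces to $\Pi(B)$, and $\Pi(B)$ reduces to $\Pi(\{\oplus,1\})$.
\end{lemma}

\begin{proof}
Since $\oplus\in[B]$, some fixed formula over $B$ is equivalent to $0$, and some $f\in B$ depends on at least two arguments. Substituting $0$ for all but two of these, and for the inessential arguments, gives a formula $g(x,y)\equiv x+y+c$ in which $x$ and $y$ occur once. Then $g(g(x,y),0)\equiv x+y$, again with single occurrences. Conversely, every function in $B$ is a constant plus the sum of its essential arguments. Both replacements increase the size only linearly. \qed
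\end{proof}

\subsection{The Temporal Satisfiability Problem}

The complexity for LTL depends only on the strongest operator available.

\begin{theorem}\label{thm:ltl}
Let $B$ be affine. Then $\TSAT(O,B)$ is
\begin{enumerate}
\item $\PS$-complete if $\mathsf U\in O$ or $\mathsf S\in O$,
\item $\NP$-complete if $O\subseteq\{\X,\F,\G\}$ and $O$ contains $\F$ or $\G$, and
\item in $\PT$ if $O\subseteq\{\X\}$.
\end{enumerate}
\end{theorem}

The theorem follows from three lemmas.

\begin{lemma}\label{lem:until}
$\TSAT(\{\mathsf U\},\{\oplus\})$ and $\TSAT(\{\mathsf S\},\{\oplus\})$ are $\PS$-hard.
\end{lemma}

\begin{proof}
We reduce from succinct reachability. Put $a\setminus b:=(a\U b)+b$. This formula holds at $i$ if and only if $a$ is true at $i$, $b$ is false at $i$, and $a\U b$ is true at $i+1$. With a new variable $t$, which stands for the constant $1$, define
\[
a\sqcap b:=t\setminus\bigl(t+(a\setminus(t+b))\bigr).
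\]
This operation has two properties.
\begin{itemize}
\item[(S)] Wherever $a\sqcap b$ holds, $t$, $a$ and $b$ hold.
\item[(C)] If $t,a,b$ hold at $i$, and at $i+1$ the variable $t$ is true and $b$ is false, then $a\sqcap b$ holds at $i$.
\end{itemize}
To see this, write $e:=a\setminus(t+b)$. If $a\sqcap b$ holds, then $t$ is true and $t+e$ is false. So $e$ is true, whence $a$ is true and $b=t=1$. In the situation of (C), $t+b$ is false at $i$ and true at $i+1$. So $e$ is true at $i$ and false at $i+1$. Then $t+e$ is false at $i$ and true at $i+1$, which gives $a\sqcap b$ at $i$.

A new variable $r$ will mark the positions that carry an assignment. For a position $i$, take the first position $j\ge i$ where $r$ is false, and let $i^+$ be the first position after $j$ where $r$ is true, if both exist. Put
\[
\rho:=t\setminus r,\qquad W(a):=\rho\setminus(a\sqcap r).
\]
The formula $\rho$ implies $\neg r$. Hence, if $W(a)$ holds at $j$, then $r$ is false at $j$, the position $j^+$ exists, and $t$ and $a$ hold there by (S). Consequently, if $r\U W(a)$ holds at $i$, then $t$ and $a$ hold at $i^+$.

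Translate literals by $x^*:=x$ and $(\neg x)^*:=t+x$, and translate the primed copy of a literal $\ell$ into $r\U W(\ell^*)$. Translate a clause $\ell_1\lor\dots\lor\ell_q$ into $\sum_j(\ell_j^*\sqcap s_j)$, with a new \emph{selector} variable $s_j$ for every occurrence of a literal. For a CNF formula $\chi$, let $\chi^*$ be the $\sqcap$-tree over its translated clauses. The reduction outputs
\[
\Phi:=\Bigl(\bigl(\rho+(\Step^*\sqcap r)\bigr)\U W(\Goal^*)\Bigr)\sqcap(\Init^*\sqcap r).
\]

Suppose that $\Phi$ holds at $i_0$, and let $\sigma(i)$ be the assignment to $\bar x$ at position $i$. If a sum is true, then so is one of its summands. By (S), the truth of $\Init^*$ or $\Goal^*$ at $i$ therefore implies $\Init(\sigma(i))$ or $\Goal(\sigma(i))$, respectively. Likewise, the truth of $\Step^*$ at $i$ implies $\Step(\sigma(i),\sigma(i^+))$ whenever $i^+$ exists.

Now $r$ and $\Init^*$ hold at $i_0$. Let $j$ be a witness for the outer until. Then $r$ is false at $j$, so $j>i_0$, and $\Goal^*$ holds at $j^+$. Define $i_{k+1}:=i_k^+$ as long as $i_k<j$. This position exists, and it is either smaller than $j$ or equal to $j^+$. Hence the sequence ends in $j^+$. At each $i_k<j$ the variable $r$ is true, so $\rho$ is false and $\Step^*$ is true. Thus $\sigma(i_0),\sigma(i_1),\dots,\sigma(j^+)$ is a solution.

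Conversely, let $\sigma_0,\dots,\sigma_m$ be a solution. Make $t$ true at $0,\dots,2m+1$. At position $2k\le 2m$, make $r$ true and assign $\bar x$ according to $\sigma_k$. For each clause of $\Init$ at position $0$, of $\Step$ at the positions $2k<2m$, and of $\Goal$ at position $2m$, make the selector of exactly one satisfied literal true. All other values are false.

By (S), every second argument of $\sqcap$ in $\Phi$ is false at all odd positions. So $\sqcap$ is conjunction at the even positions up to $2m$, by (S) and (C). The formula $\rho$ holds at the odd positions below $2m$ and at no even position. It follows that, for $k<m$, if $a$ holds at $2k+2$, then $W(a)$ holds at $2k+1$ and $r\U W(a)$ holds at $2k$. Each clause thus has exactly one true summand at the positions listed above. Therefore $\Phi$ holds at $0$, with the witness $2m-1$.

For since, replace $\U$ by $\Si$ to obtain $\Phi'$. Consider a structure in which all variables are false after some position $L$. All formulae over $\U$ and $\oplus$ are then false after $L$. By induction, such a formula holds at $i\le L$ if and only if its $\Si$-version holds at $L-i$ once the positions $0,\dots,L$ are reversed. The structure built from a solution is of this kind, so a solution makes $\Phi'$ satisfiable. If $\Phi'$ holds at some position $L$, we reverse the positions $0,\dots,L$ and make everything false afterwards. Then $\Phi$ holds at $0$, and a solution exists. \qed
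\end{proof}

\begin{lemma}\label{lem:fg}
$\TSAT(\{\Hop\},\{\oplus\})$ is $\NP$-hard for $\Hop\in\{\F,\G\}$.
\end{lemma}

\begin{proof}
Call a formula \emph{live} in a structure if it holds at some position. Its \emph{degree} is the supremum of these positions, and $-1$ if there are none. With a new variable $t$, define
\[
a\sqcap b:=\Hop t+\Hop(t+a)+\Hop(t+b)+\Hop(t+a+b).
\]
If $a$ or $b$ is not live, the four terms cancel in pairs. So if $a\sqcap b$ is live, then $a$ and $b$ are live.

Call a structure \emph{standard} if $t$ is false everywhere in the case $\Hop=\F$, and true everywhere in the case $\Hop=\G$. In a standard structure, $a\sqcap b$ is equivalent to $\F a+\F b+\F(a+b)$. If $a$ and $b$ have different degrees, then $a+b$ has the larger one, and so $a\sqcap b$ has the smaller one.

Let $\varphi$ be a 3CNF formula. For each of its variables $x$, take new variables $p,q$ and define $\alpha_x,\beta_x,\gamma_x$ as follows:
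\[
\begin{array}{l@{\qquad}l@{\qquad}l@{\qquad}l}
&\alpha_x&\beta_x&\gamma_x\\ \hline
\Hop=\G:&\G p&\G(p+q)&\G q\\
\Hop=\F:&\F q+\F(\F p+\F q)&\F p+\F(\F p+\F q)&\F p+\F q
\end{array}
\]
The three formulae are never all live. For $\G$, this would make $p$, $q$ and $p+q$ true at a common position. For $\F$, the formula $\gamma_x$ is not live if $p$ and $q$ have the same degree. If $p$ has the larger degree, then $\F(\F p+\F q)$ agrees with $\F p$ and $\beta_x$ is not live. The remaining case is symmetric. On the other hand, by choosing $p$ and $q$ constant, we can make $\gamma_x$ and either one of $\alpha_x,\beta_x$ true everywhere.

Put $x^*:=\alpha_x$ and $(\neg x)^*:=\beta_x$. Form the \emph{items} $\sum_j(\ell_j^*\sqcap s_j)$ for each clause $\ell_1\lor\ell_2\lor\ell_3$, and $\gamma_x\sqcap s$ for each variable $x$. Every $\sqcap$ shown here receives its own new selector variable. Let $\Phi$ be the $\sqcap$-tree over all items.

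If $\Phi$ is live, then all items are live. So all $\gamma_x$ are live, and each clause has a literal $\ell$ such that $\ell^*$ is live. The assignment $x:=\iv{\alpha_x\text{ is live}}$ satisfies all these literals.

Conversely, let $\sigma$ satisfy $\varphi$. Take a standard structure in which all $\gamma_x$, and all $\ell^*$ with $\sigma\models\ell$, are true everywhere. In the $i$-th item, choose one selector that is attached to such a formula and make it true exactly at position $i$. Make the other selectors false everywhere. The $i$-th item then has degree $i$. By induction, each subtree of $\Phi$ has the least degree of its items, as siblings always have different degrees. Hence $\Phi$ is live. \qed
\end{proof}

The upper bound starts from the ultimately periodic models of Sistla and Clarke \cite{SC85}. These can be exponentially long, but we only need to guess the few positions at which an eventuality is fulfilled for the last time. Everything between them is linear algebra.

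\begin{lemma}\label{lem:np}
$\TSAT(\{\X,\F,\G\},\{\oplus,1\})$ is in $\NP$.
\end{lemma}

\begin{proof}
Replace $\G a$ by $1+\F(1+a)$, and let the resulting formula $\varphi$ have $n$ subformulae. Since there are no past operators, we may ask for truth at position $0$.

A \emph{schedule} consists of numbers $0\le L<N$ and, for each subformula $\F a$, a number $d_a\in\{-1,\dots,N-1\}$. It determines a system of linear equations in vectors $v_0,\dots,v_N\in\GF^n$, whose coordinates are the subformulae. The system contains $v_0(\varphi)=1$ and $v_N=v_L$. For each $i<N$ it contains
\[
v_i(1)=1,\qquad v_i(a+b)=v_i(a)+v_i(b),\qquad v_i(\X a)=v_{i+1}(a)
\]
for all subformulae of these forms. For each $i<N$ and each subformula $\F a$ it contains
\[
v_i(\F a)=\iv{i\le d_a\text{ or }L\le d_a},\qquad v_i(a)=1\ \text{ if }i=d_a,\qquad v_i(a)=0\ \text{ if }i>d_a.
\]

Given a solution, read a structure off the sequence $v_0\cdots v_{L-1}(v_L\cdots v_{N-1})^\omega$. By induction on subformulae, this sequence gives the correct truth values. So $\varphi$ is satisfiable.

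Conversely, let $v_0,v_1,\dots$ be the vectors of truth values in a structure satisfying $\varphi$ at $0$. Choose $L$ so that every vector occurring from $L$ on occurs infinitely often. Choose $N>L$ so that $v_N=v_L$ and all these vectors occur among $v_L,\dots,v_{N-1}$. Let $d_a$ be the last $i<N$ with $v_i(a)=1$, or $-1$ if there is none. Then $v_0,\dots,v_N$ is a solution.

Call $0$, $L$, $N$ and the nonnegative $d_a$ \emph{marked}. Suppose that $v_i=v_j$ for positions $i<j$ lying strictly between two consecutive marked positions. Deleting $v_i,\dots,v_{j-1}$ gives a solution for a shorter schedule. Hence we may assume $N\le(n+2)(2^n+1)$.

The algorithm guesses such a schedule in binary, together with the vectors at the marked positions, and checks $v_0(\varphi)=1$ and $v_N=v_L$. The equations with index $i$ define an affine relation $A_i\subseteq\GF^n\times\GF^n$ between $v_i$ and $v_{i+1}$. For consecutive marked positions $i<j$, the relations $A_{i+1},\dots,A_{j-1}$ coincide. It thus remains to test, for each such pair, whether $(v_i,v_j)$ lies in the composition of $A_i$ with $j-i-1$ copies of $A_{i+1}$. An affine relation is described by at most $2n+1$ equations, and two such relations can be composed by Gaussian elimination. Repeated squaring therefore performs the test in polynomial time. \qed
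\end{proof}

\begin{proof}[Theorem~\ref{thm:ltl}]
We apply Lemma~\ref{lem:base} throughout. The first claim follows from Theorem~\ref{thm:known} and Lemma~\ref{lem:until}, and the second from Lemmas~\ref{lem:fg} and~\ref{lem:np}. The third is known \cite{BSSSV09}: since $\X$ distributes over sums, the input can be rewritten as a constant plus a sum of independent terms $\X^jp$. \qed
\end{proof}

\subsection{The Modal Satisfiability Problem}

In the modal setting, the conjectured polynomial bound holds in one case only, unless $\PT=\NP$.

\begin{theorem}\label{thm:modal}
Let $B$ be affine, $k\ge1$, and $\emptyset\neq O\subseteq\{\Box,\Diamond\}$. Then
\begin{enumerate}
\item $\FSAT^k_\Lambda(O,B)$ and $\CSAT^k_\Lambda(O,B)$ are $\PS$-complete if $\Lambda\in\{\LT,\Sfour\}$, or if $\Lambda=\Sfive$ and $k\ge2$,
\item $\CSAT^1_{\Sfive}(O,B)$ is $\NP$-complete, and
\item $\FSAT^1_{\Sfive}(O,B)$ is in $\PT$.
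\end{enumerate}
\end{theorem}

We prove hardness once for an auxiliary logic, and then interpret that logic in T, S4 and S5. The basic tool is the identity
\begin{equation}\label{eq:disjoint}
\Diamond a+\Diamond b+\Diamond(a+b)\equiv\Diamond a\land\Diamond b\qquad\text{for disjoint }a,b.
\end{equation}
It holds because $\Diamond(a+b)$ is then $\Diamond a\lor\Diamond b$.

A \emph{labelled model} consists of a set of worlds, a relation $\to$, a set of \emph{$z$-worlds}, and a partial map from worlds to labels $1,\dots,N$. We require that every world with a successor is its own successor. \emph{Labelled formulae} are built from the atom $z$ by $+$, $\Diamond$ and operators $\lab\lambda$. The formula $\lab\lambda y$ holds at $w$ if $w$ has label $\lambda$ and satisfies $\Diamond y$. The \emph{depth} of a formula counts both kinds of operators. A world is \emph{$\kappa$-far} if no $z$-world can be reached from it in at most $\kappa$ steps. Two observations will be used repeatedly.
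\begin{itemize}
\item[(a)] A labelled formula of depth at most $\kappa$ is false at every $\kappa$-far world.
\item[(b)] At a world with a successor, $\Diamond^jy$ holds if and only if a $y$-world can be reached in at most $j$ steps. In particular, $\Diamond^jy$ implies $\Diamond^{j+1}y$ for $j\ge1$.
\end{itemize}
The first follows by induction, and the second by padding paths with loops.

Following Ladner \cite{Lad77}, we encode the evaluation tree of a quantified formula. Write it as $Q=Q_1x_1\cdots Q_nx_n\bigwedge_{s\in\{0,1\}^h}C_s$ with $n,h\ge1$, repeating clauses if necessary, and put $d:=n+h+1$. The labels are the positions of a game, arranged in levels.
\begin{itemize}
\item Level $0$ holds a start label, and level $i$, for $1\le i\le n$, holds $(i,0)$ and $(i,1)$. From level $i<n$, player $Q_{i+1}$ moves to either label of level $i+1$.
\item Level $n+j$, for $1\le j\le h$, holds the strings in $\{0,1\}^j$. Player $\forall$ moves from level $n$ to $0$ or $1$, and from a string $s$ with $|s|<h$ to $s0$ or $s1$.
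\item Level $d$ holds the $2n$ literals. From $s\in\{0,1\}^h$, player $\exists$ moves to a literal of $C_s$.
\end{itemize}
Player $\exists$ wins if the final literal is true under the assignment chosen on the levels $1,\dots,n$. She has a winning strategy if and only if $Q$ is true. We number the labels $1,\dots,N$ in order of their levels.

We view a winning strategy as a labelled tree $\mathcal T$, with one child at the nodes of $\exists$ and two at the nodes of $\forall$. A labelled model \emph{realizes} $\mathcal T$ if some of its worlds can be placed \emph{over} nodes of $\mathcal T$, at least one of them over the root, so that the following hold.
\begin{itemize}
\item[(R1)] A world over a node $u$ has the label of $u$, sees a $z$-world, and sees a world over each child of $u$.
\item[(R2)] A world that lies over no node is unlabelled or $(d+2)$-far.
\item[(R3)] If a path of $d-i$ steps leads from a world over a node $u$ of level $i$ to a world over a leaf, then this leaf is a descendant of $u$.
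\end{itemize}

\begin{lemma}\label{lem:core}
From $Q$ one can compute in polynomial time a labelled formula $\Phi$ of depth $\kappa\ge d+2$, with label operators nested at most four deep, such that
\begin{enumerate}
\item if $\Phi$ holds somewhere in a labelled model, then $Q$ is true, and
\item $\Phi$ holds somewhere in every labelled model that realizes a winning strategy.
\end{enumerate}
\end{lemma}

\begin{proof}
For a label $\lambda$ that is not of the form $(i,b)$, put $U_\lambda:=\lab\lambda z$. For $\lambda=(i,b)$, let $\ell$ be the literal that $x_i=b$ falsifies, and put
\[
U_\lambda:=\lab\lambda\Diamond^dz+\lab\lambda\Diamond^{d-i-1}U_\ell .
\]
By (b), the second summand implies the first. So this formula says that the label is $\lambda$, that $\Diamond^{d+1}z$ holds, and that $\Diamond^{d-i}U_\ell$ fails. (Excluding literals from a distance in this way is an idea from \cite{Hem01}.) All $U_\lambda$ imply $\Diamond^{d+1}z$, and they are pairwise disjoint.

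For a label $\lambda$ of level less than $d$, define
\[
E_\lambda:=\begin{cases}
\lab\lambda\sum_\mu U_\mu&\text{if $\exists$ moves at $\lambda$, with $\mu$ ranging over her moves,}\\
\lab\lambda U_\mu+\lab\lambda U_\nu+\lab\lambda(U_\mu+U_\nu)&\text{if $\forall$ moves at $\lambda$, with the moves $\mu,\nu$.}
\end{cases}
\]
By \eqref{eq:disjoint}, $E_\lambda$ says that the label is $\lambda$ and that $\Diamond U_\mu$ holds for some move $\mu$, respectively for both moves. It implies $\Diamond^{d+2}z$. Let
\[
V:=\sum_{\lambda\text{ of level}<d}\bigl(\lab\lambda\Diamond^{d+1}z+E_\lambda\bigr),\qquad
I:=\sum_{\ell\text{ of level }d}U_\ell .
\]
Then $V$ holds exactly at the worlds that have a label $\lambda$ of level less than $d$, satisfy $\Diamond^{d+2}z$, and violate $E_\lambda$. In particular, $V$ and $I$ are disjoint. Hence
\[
\Phi:=\lab1\Diamond^{d-1}(V+I)+\lab1\Diamond^{d-1}V
\]
says that the label is $1$, that $\Diamond^dI$ holds, and that $\Diamond^dV$ fails.

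Suppose that $\Phi$ holds at $w_0$. Then $w_0$ satisfies $\Diamond^{d+2}z$, and by (b) the formula $V$ is false at all worlds within $d$ steps of $w_0$. Player $\exists$ accompanies a play $\lambda_0,\lambda_1,\dots$ with a path $w_0\to w_1\to\cdots$ such that $w_j\models U_{\lambda_j}$ for $j\ge1$. For $j<d$, the world $w_j$ has label $\lambda_j$, satisfies $\Diamond^{d+2}z$ and falsifies $V$. So it satisfies $E_{\lambda_j}$. This provides her move, or her answer to the move of $\forall$, together with $w_{j+1}$. At the end, $w_d\models U_\ell$ for the final literal $\ell$. Each $w_i$ with $1\le i\le n$ satisfies $\Diamond^{d-i}U_\ell$, so $\ell$ is not the literal falsified by $\lambda_i$. Thus $\exists$ wins.

Now let a model realize a winning strategy. By (R2), the formulae $U_\lambda$ and $V$ are false at all worlds that lie over no node. A world over a node with label $\lambda$ satisfies $U_\lambda$. For $\lambda=(i,b)$ this uses (R3) and the fact that no leaf below the node carries the falsified literal; otherwise it is immediate from (R1). By (R1), the formulae $E_\lambda$ then hold where required, so $V$ is false everywhere. A world over the root satisfies $\Diamond^dI$, and hence $\Phi$. \qed
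\end{proof}

We keep $\Phi$, $N$ and $\kappa$ for the next lemmas. Because label operators are nested to constant depth, a translation of $\lab\lambda y$ may use polynomially many copies of $y$. In T and S4 the label of a world will be determined by auxiliary worlds that it sees, much as variables are simulated in \cite{Hal95}.

\begin{lemma}\label{lem:chain}
Let $M_0\subseteq M_1\subseteq\dots\subseteq M_N$ be sets of $\kappa$-far worlds in a labelled model. Suppose that the worlds with label $\lambda$ are exactly those that satisfy $\Diamond M_\lambda\land\neg\Diamond M_{\lambda-1}$. Then, for $y$ of depth at most $\kappa$,
\[
\lab\lambda y\equiv\Diamond M_\lambda+\Diamond M_{\lambda-1}+\Diamond(M_\lambda+y)+\Diamond(M_{\lambda-1}+y).
\]
\end{lemma}

\begin{proof}
By (a), $y$ is disjoint from $M_\lambda$ and $M_{\lambda-1}$. By \eqref{eq:disjoint}, the right-hand side therefore equals $(\Diamond M_\lambda+\Diamond M_{\lambda-1})\land\Diamond y$. The first conjunct defines the label $\lambda$. \qed
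\end{proof}

When only $\Box$ is available, we work inside the set defined by a variable $t$. Over any reflexive relation,
\begin{equation}\label{eq:box}
\text{if $y$ implies $t$, then }\Box t+\Box(t+y)\equiv\Box t\land\Diamond y,\text{ which again implies }t.
\end{equation}
Indeed, $t+y$ is then $t\land\neg y$.

\begin{lemma}\label{lem:T}
$\FSAT^1_{\LT}(\{\Hop\},\{\oplus\})$ is $\PS$-hard for $\Hop\in\{\Box,\Diamond\}$.
\end{lemma}

\begin{proof}
Consider any reflexive model. If $\Hop=\Diamond$, put $z:=t$ and $Dy:=\Diamond y$, and let $\to$ be $R$. If $\Hop=\Box$, put $z:=t+\Box t$ and $Dy:=\Box t+\Box(t+y)$, and let $w\to w'$ mean that $wRw'$ and $w\models\Box t$. In the second case, \eqref{eq:box} shows that all formulae built from $z$ by $+$ and $D$ imply $t$. In both cases $D$ acts on these formulae as the diamond of $\to$, and every world with a $\to$-successor is its own $\to$-successor.

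For $0\le\lambda\le N$ let $M_\lambda:=D^{\kappa+1+\lambda}z+D^{\kappa+1}z$. By (b), this formula defines the worlds whose distance $\delta$ to the $z$-worlds satisfies $\kappa+1<\delta\le\kappa+1+\lambda$. These sets form a chain of $\kappa$-far worlds. Defining labels as in Lemma~\ref{lem:chain}, we obtain a labelled model. Translate $\Phi$ into $\Phi^*$ by expanding the label operators according to that lemma and writing $D$ for $\Diamond$. Then $\Phi^*$ has polynomial size and holds at the same worlds as $\Phi$. By Lemma~\ref{lem:core}, if $\Phi^*$ is satisfiable, then $Q$ is true.

Conversely, take a winning strategy $\mathcal T$, with edges directed towards the leaves. Add worlds $g_0,\dots,g_{\kappa+1+N}$ with an edge from $g_\delta$ to $g_{\delta-1}$ for $\delta\ge1$. Add edges from each node with label $\lambda$ to $g_0$ and to $g_{\kappa+1+\lambda}$, and add all loops. If $\Hop=\Diamond$, let $t$ hold only at $g_0$. If $\Hop=\Box$, let $t$ hold at all these worlds, and give $g_0$ one further reflexive successor where $t$ is false.

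In both cases $g_0$ is the only $z$-world, $g_\delta$ has distance $\delta$, and the nodes have distance $1$. So each node receives its own label, and $g_\delta$ is labelled only if $\delta>\kappa+1$. With each node placed over itself, the model realizes $\mathcal T$. Hence $\Phi^*$ is satisfiable. \qed
\end{proof}

Distances collapse in transitive models, so S4 needs a different chain.

\begin{lemma}\label{lem:S4}
$\FSAT^1_{\Sfour}(\{\Diamond\},\{\oplus\})$ is $\PS$-hard.
\end{lemma}

\begin{proof}
Let $r\ge2$ be the least even number with $\binom r{r/2}\ge N+1$, so that $r=O(\log N)$. Take variables $p_1,\dots,p_r$. For nonempty $J\subseteq\{1,\dots,r\}$ put $p_J:=\sum_{i\in J}p_i$, and let
\[
u:=\sum_{J\neq\emptyset}\Diamond p_J,\qquad v_i:=\Diamond p_i+u .
\]
At any world, the sets $J$ for which $\Diamond p_J$ fails form, together with $\emptyset$, a subspace of $\GF^r$. If its dimension is $e$, then $2^r-2^e$ summands of $u$ are true, and this number is odd only for $e=0$. So $u$ is the conjunction of all $\Diamond p_J$. Consequently, $v_i\equiv\Diamond p_i\land\neg u$ is disjoint from $u$.

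Next we express $u_J:=u\land\bigwedge_{i\in J}\Diamond v_i$ for all $J\subseteq\{1,\dots,r\}$. As a conjunction of diamonds, $u_J$ is equivalent to $\Diamond u_J$ in S4. So \eqref{eq:disjoint} gives the recursion
\[
u_\emptyset=u,\qquad u_{J\cup\{i\}}\equiv u_J+\Diamond v_i+\Diamond(u_J+v_i).
\]
For $|A|=r/2$ put $m_A:=\sum_{J\supseteq A}u_J$. The number of sets $J$ with $A\subseteq J\subseteq A'$ is odd only if $A=A'$. Hence $m_A$ says that $u$ holds and that $\{i\mid\Diamond v_i\text{ holds}\}=A$. These formulae have size $2^{O(r)}$, which is polynomial in $N$.

If an $m_A$-world sees an $m_{A'}$-world, then $A'\subseteq A$ by transitivity, and so $A'=A$. We call this property \emph{independence}. By reflexivity it includes pairwise disjointness.

Each $m_A$ has a model. Take a cluster of $r$ worlds, with only $p_i$ true at the $i$-th one. For each $i\in A$, let the cluster see one further world, which sees only itself and at which only $p_i$ is true. This world falsifies $u$ because $r\ge2$, and it satisfies $v_j$ exactly for $j=i$. The cluster satisfies $u$, and therefore $m_A$.

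Choose $N+1$ of these formulae, call them $m_1,\dots,m_{N+1}$, and call their models $G_1,\dots,G_{N+1}$. Put $z:=m_{N+1}$, $M_0:=m_1+m_1$ and $M_\lambda:=m_1+\dots+m_\lambda$. By independence, in every S4-model the $M_\lambda$ form a chain of sets from which no $z$-world is reachable. Lemma~\ref{lem:chain} thus yields a translation $\Phi^*$ of polynomial size, and its satisfiability implies that $Q$ is true.

Conversely, take the disjoint union of a winning strategy $\mathcal T$ and $G_1,\dots,G_{N+1}$, with all variables false on $\mathcal T$. Connect each node with label $\lambda$ to the $r$-element clusters of $G_\lambda$ and $G_{N+1}$, and form the reflexive transitive closure. By independence, no world of $G_\mu$ satisfies an $m_\nu$ with $\nu\ne\mu$. A node sees two different $m_\mu$, so it satisfies none.

The descendants of a node have larger labels. Hence the least $\mu$ such that the node sees $m_\mu$ is its own label, as required. The worlds of $G_{N+1}$ are unlabelled, and those of the other $G_\mu$ reach no $z$-world. The model therefore realizes $\mathcal T$, and $\Phi^*$ is satisfiable. \qed
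\end{proof}

To pass from $\Diamond$ to $\Box$ we again replace $1$ by a variable $t$. We cannot force $t$ to be true, but a model in which it fails can be repaired.

\begin{lemma}\label{lem:S4box}
$\FSAT^1_{\Sfour}(\{\Diamond\},\{\oplus\})$ reduces to $\FSAT^1_{\Sfour}(\{\Box\},\{\oplus\})$.
\end{lemma}

\begin{proof}
Let $t$ be a new variable. Obtain $\chi^\Box$ from a formula $\chi$ by recursively replacing $\Diamond a$ with $\Box t+\Box(t+a)$. The two formulae agree at every world that satisfies $\Box t$. Map $\varphi$ to $\Box t+\Box(t+\psi)$, where $\psi:=(\Diamond\varphi)^\Box$. If $\varphi$ is satisfiable, then so is its image: make $t$ true everywhere.

Suppose that the image holds at a world $w$ of a finite S4-model. If $w\models\Box t$, then $w\models\Diamond\Diamond\varphi$ and we are done. Otherwise $w\models\Box(t+\psi)$. Choose a cluster $C$ seen from $w$ such that $t$ fails somewhere in $C$ but holds at all worlds strictly above $C$. Being a sum of boxes, $\psi$ is constant on $C$. Hence $t$ is constant on $C$ too. So $t$ is false and $\psi$ is true throughout $C$.

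Regard valuations as vectors over $\GF$. Fix $x_0\in C$, with valuation $a_0$. For a vector $a$, let $\mathcal M_a$ be the model obtained by adding $a+a_0$ to the valuation of every world in $C$. Truth strictly above $C$ is not affected. We claim that for every formula $\chi$ over $\Box$ and $\oplus$, the value of $\chi$ at $x\in C$ in $\mathcal M_a$ has the form
\[
f_\chi(a)+g_\chi(x),\qquad\text{where $f_\chi$ is linear, $f_\chi(0)=0$ and $g_\chi(x_0)=0$.}
\]
This is clear for variables and sums. If $g_\chi\ne0$, or if $\chi$ fails strictly above $C$, then $\Box\chi$ is false on $C$ for every $a$. Otherwise its value is $f_\chi(a)$. This proves the claim.

Let $e$ be the unit vector of $t$. Then $1=f_\psi(a_0)=f_\psi(a_0+e)+f_\psi(e)$. So $\psi$ holds at $x_0$ in $\mathcal M_{a_0+e}$ or in $\mathcal M_e$. In both models $x_0\models\Box t$. Thus $x_0\models\Diamond\varphi$ in one of them. \qed
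\end{proof}

We turn to S5. Call a formula \emph{rigid} if it is constant on every $R_1$-class. For a variable $p$, let $c(p)$ be the statement that $p$ is constant on the current $R_1$-class. For rigid $a$ and $\Hop\in\{\Box_1,\Diamond_1\}$ we have
\begin{equation}\label{eq:rigid}
\Hop(a+p)+\Hop p\equiv a\land c(p),\qquad a+\Hop(a+p)+\Hop p\equiv a\land\neg c(p).
\end{equation}
Indeed, where $a$ is false the two modal terms cancel, and where $a$ is true their sum is $\Hop\neg p+\Hop p\equiv c(p)$. Both formulae in \eqref{eq:rigid} are again rigid.

\begin{lemma}\label{lem:S52}
$\FSAT^2_{\Sfive}(\{\Hop\},\{\oplus\})$ is $\PS$-hard for $\Hop\in\{\Box,\Diamond\}$.
\end{lemma}

\begin{proof}
Let $R$ be the reflexive relation ``an $R_1$-step followed by an $R_2$-step'', and put $z:=t$. If $\Hop=\Diamond$, let $Dy:=\Diamond_1\Diamond_2y$ and let $\to$ be $R$. If $\Hop=\Box$, let $Dy:=\Box_1\Box_2t+\Box_1\Box_2(t+y)$, and let $\to$ consist of the $R$-edges that start in a world satisfying $\Box_1\Box_2t$. In both cases $Dy$ is rigid.

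Take $r:=\lceil\log N\rceil$ variables $p_1,\dots,p_r$, and encode the labels by distinct truth patterns of $c(p_1),\dots,c(p_r)$. Every model now induces a labelled model. Translate $\Diamond y$ into $Dy$. Translate $\lab\lambda y$ into the conjunction of $Dy$ with the pattern of $\lambda$, using \eqref{eq:rigid} $r$ times. This takes at most $2^r<2N$ copies of $y$. If $\Hop=\Box$, all translated formulae imply $t$, so \eqref{eq:box} applies to $R$. The translation $\Phi^*$ thus has polynomial size and holds at the same worlds as $\Phi$. If it is satisfiable, then $Q$ is true.

Conversely, let $\mathcal T$ be a winning strategy. For each node $u$, create an $R_1$-class of worlds over $u$. It contains one \emph{port} for each edge incident with $u$, and two more worlds. Choose the values of $p_1,\dots,p_r$ on this class to produce the pattern of the label of $u$. The two ports of each edge form an $R_2$-class, and all other $R_2$-classes are singletons. Make $t$ true everywhere.

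Conditions (R1) and (R2) are immediate. A $\to$-step either stays over the same node or moves to an adjacent one. A path of $d-i$ steps from level $i$ to level $d$ must therefore descend in every step, which gives (R3). So $\Phi^*$ is satisfiable. \qed
\end{proof}

With one modality, what matters is whether the two copies of $a$ in \eqref{eq:rigid} can be shared. That affine S5 can be $\NP$-hard at all was first shown in \cite{KM25}; for circuits, \eqref{eq:rigid} gives a short proof.

\begin{lemma}\label{lem:S51}
$\CSAT^1_{\Sfive}(\{\Hop\},\{\oplus\})$ is $\NP$-hard for $\Hop\in\{\Box,\Diamond\}$, whereas $\FSAT^1_{\Sfive}(\{\Box,\Diamond\},\{\oplus,1\})$ is in $\PT$.
\end{lemma}

\begin{proof}
Given a 3CNF formula, represent each variable $x$ by $c(x)$, and start with the rigid circuit $a:=\Hop t$. For each clause, use \eqref{eq:rigid} three times to build the conjunction $a'$ of $a$ with the negations of the three literals, and replace $a$ by $a+a'$. This conjoins the clause to $a$ and adds a constant number of gates. A class of two worlds realizes any truth pattern of the statements $c(x)$ together with $\Hop t$. So the final circuit is satisfiable if and only if the 3CNF formula is.

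For the upper bound, replace $\Diamond a$ by $1+\Box(1+a)$. It suffices to consider models with a single class. Let $v$ be the valuation of the current world, and let $K$ be the space of linear forms in the variables that are constant on the class. Every pair $(v,K)$ occurs, namely in the class $v+K^\perp$. We compute for each formula an expansion
\[
\sum_j f_j(v)\cdot\iv{W_j\subseteq K}
\]
of its truth value, with affine functions $f_j$ and subspaces $W_j$, and with one term for each leaf of the formula. A variable or the constant $1$ gives one term with $W_j=\{0\}$. For a sum, we add the expansions.

For $\Box\psi$, let $g$ be the sum of the variable occurrences in $\psi$ that are outside all boxes. The other summands of $\psi$ are rigid, so $\psi$ is constant on the class if and only if $g\in K$. Hence $\Box\psi$ has the value $\iv{g\in K}\cdot\psi$. Its expansion arises from that of $\psi$ by replacing each $W_j$ with the span of $W_j$ and $g$.

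Finally, merge terms with equal subspaces, using Gaussian elimination, and delete those whose function $f_j$ is zero. If no term remains, the formula is unsatisfiable. Otherwise choose an inclusion-minimal $W_j$ and a valuation $v$ with $f_j(v)=1$. For $K:=W_j$, exactly one term has the value $1$. So the formula is satisfiable. \qed
\end{proof}

\begin{proof}[Theorem~\ref{thm:modal}]
Every formula is a circuit, and unused modalities can be interpreted by the identity relation. Together with Lemma~\ref{lem:base} and Theorem~\ref{thm:known}, the first claim therefore follows from Lemmas~\ref{lem:T}--\ref{lem:S52}, and the other two from Lemma~\ref{lem:S51}. \qed
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Together with \cite{BSSSV09,HSS10}, our results classify satisfiability in LTL, T, S4 and S5 for every finite set of Boolean connectives. The clones $\cL_0$ and $\cL$ behave alike, and each of the problems is $\PS$-complete, $\NP$-complete or in $\PT$.

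In Lewis's theorem \cite{Lew79}, hardness begins exactly where $x\land\neg y$ can be expressed. The results above show that this boundary moves once the operators can produce a partial conjunction from exclusive-or. For modal logic, reflexivity makes the difference: the affine fragment is tractable over serial frames \cite{HSS10} and $\PS$-complete over reflexive ones.

Two of the upper bounds come from linear structure that survives. With $\X$, $\F$ and $\G$, a model is governed by a few linear recurrences, however long it is. With one S5-modality, a formula has a short normal form, while the same fragment is $\NP$-complete for circuits. In K and KD, by contrast, sharing subformulae never changes the complexity \cite{HSS10}.

Exclusive-or was also left open in the classifications of LTL model checking \cite{BMS11} and of hybrid satisfiability \cite{MMS10}. It would be interesting to know whether partial conjunctions settle these problems too, and what happens over transitive frames that need not be reflexive.

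\begin{thebibliography}{99}

\bibitem{BHSS06} M.~Bauland, E.~Hemaspaandra, H.~Schnoor, and I.~Schnoor. Generalized modal satisfiability. In \emph{Proc.\ STACS 2006}, LNCS 3884, pages 500--511. Springer, 2006.

\bibitem{BMS11} M.~Bauland, M.~Mundhenk, T.~Schneider, H.~Schnoor, I.~Schnoor, and H.~Vollmer. The tractability of model checking for LTL: The good, the bad, and the ugly fragments. \emph{ACM Transactions on Computational Logic}, 12(2), 2011.

\bibitem{BSSSV09} M.~Bauland, T.~Schneider, H.~Schnoor, I.~Schnoor, and H.~Vollmer. The complexity of generalized satisfiability for linear temporal logic. \emph{Logical Methods in Computer Science}, 5(1:1), 2009.

\bibitem{BMTV12} O.~Beyersdorff, A.~Meier, M.~Thomas, and H.~Vollmer. The complexity of reasoning for fragments of default logic. \emph{Journal of Logic and Computation}, 22(3):587--604, 2012.

\bibitem{BCGM26} N.~Bezhanishvili, B.~ten Cate, A.~Ganguly, and A.~Meier. Modal fragments. arXiv:2603.05055, 2026.

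\bibitem{BRV01} P.~Blackburn, M.~de Rijke, and Y.~Venema. \emph{Modal Logic}. Cambridge University Press, 2001.

\bibitem{Hal95} J.~Y. Halpern. The effect of bounding the number of primitive propositions and the depth of nesting on the complexity of modal logic. \emph{Artificial Intelligence}, 75(2):361--372, 1995.

\bibitem{HM92} J.~Y. Halpern and Y.~Moses. A guide to completeness and complexity for modal logics of knowledge and belief. \emph{Artificial Intelligence}, 54:319--379, 1992.

\bibitem{Hem01} E.~Hemaspaandra. The complexity of poor man's logic. \emph{Journal of Logic and Computation}, 11(4):609--622, 2001.

\bibitem{HSS10} E.~Hemaspaandra, H.~Schnoor, and I.~Schnoor. Generalized modal satisfiability. \emph{Journal of Computer and System Sciences}, 76(7):561--578, 2010.

\bibitem{KM25} A.~Krebs and A.~Meier. When symmetry yields NP-hardness: Affine ML-SAT on S5 frames. arXiv:2512.17378, 2025.

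\bibitem{Lad77} R.~E. Ladner. The computational complexity of provability in systems of modal propositional logic. \emph{SIAM Journal on Computing}, 6(3):467--480, 1977.

\bibitem{Lew79} H.~R. Lewis. Satisfiability problems for propositional calculi. \emph{Mathematical Systems Theory}, 13:45--53, 1979.

\bibitem{MMS10} A.~Meier, M.~Mundhenk, T.~Schneider, M.~Thomas, V.~Weber, and F.~Weiss. The complexity of satisfiability for fragments of hybrid logic, Part~I. \emph{Journal of Applied Logic}, 8(4):409--421, 2010.

\bibitem{Pap94} C.~H. Papadimitriou. \emph{Computational Complexity}. Addison-Wesley, 1994.

\bibitem{Pos41} E.~L. Post. \emph{The Two-Valued Iterative Systems of Mathematical Logic}. Annals of Mathematics Studies 5. Princeton University Press, 1941.

\bibitem{SC85} A.~P. Sistla and E.~M. Clarke. The complexity of propositional linear temporal logics. \emph{Journal of the ACM}, 32(3):733--749, 1985.

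\end{thebibliography}

\end{document}
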